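\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BMS}{\text{BMS}}
\newcommand{\GF}{\text{GF}}

\begin{document}
\title{Universal Polar Codes from Rough Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassani and Urbanke showed that one ``polar-like'' code can approach
the compound capacity of all binary-input memoryless
output-symmetric channels, with a blocklength that is polynomial in
the inverse gap to capacity and a cost per bit that is
polylogarithmic in it.

Their proof rests on the finite-length scaling theorem for polar
codes. This theorem is needed because their decoder cannot survive a
single wrong decision.

We give a short proof which does without it. We keep their
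arrangement of polar blocks and Reed-Solomon codewords, but the
decoder now erases a symbol whenever its own posterior is in doubt,
and it corrects the errors that slip through. The analysis then comes
down to one average over the Bhattacharyya constants of a block, and
this average is controlled by one elementary inequality. No set of
good indices is ever defined or computed.

All parameters of the original statement are matched or improved.
Apart from textbook facts, the proof is self-contained.
\end{abstract}

\section{Introduction}
Suppose that a code has to be fixed before the channel is known. The
transmitter is told only that the channel lies in $\BMS(C)$, the set
of binary-input memoryless output-symmetric (BMS) channels of
capacity at least $C$. The receiver is told which channel is in use.
The best possible rate in this {\em compound} setting is $C$
\cite{BBT59}, and codes which approach it are called {\em universal}.

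Can this be done at low complexity? Spatially coupled codes do it
\cite{KRU12}. Ar{\i}kan's polar codes \cite{Ari09} under successive
decoding do not, since the indices which are reliable vary with the
channel \cite{HKU09}. Two remedies appeared in 2013.
\c{S}a\c{s}o\u{g}lu and Wang \cite{SaW13} precede the usual
polarization by a slow stage whose outcome does not depend on the
channel; see also \cite{ShT18}. Hassani and Urbanke \cite{HU13} gave
two schemes, the first of which has polynomial blocklength.

Their main result \cite[Lemma~2]{HU13} reads as follows. Fix $C$ and a
target error probability $P$. For a gap $\epsilon$, take $N=2^n$ with
\begin{align}\label{eq:HU}
n=7\log_2\tfrac1\epsilon+O\bigl((\log\log\tfrac1\epsilon)^2\bigr).
\end{align}
Then there is an explicit code of length $\frac2\epsilon N^2n$ and rate
at least $C(1-\epsilon)$ whose block error probability is at most
$Pn/N$ on all of $\BMS(C)$. Per bit, encoding takes $O(n^{\log_23})$
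binary operations, and decoding takes $O(n)$ real and
$O(n^{1+\log_23})$ binary operations.

Where does the effort in their proof go? The code is easy to describe.
Polar blocks are staggered in a ``staircase'' and tied together by
Reed-Solomon (RS) codewords. The receiver computes the good indices of
its channel \cite{TV}, trusts its decisions there, and lets the RS
code fill in the rest. Since no trusted decision may be wrong, nearly
$CN$ indices must have a total error probability below $N^{-2}$. This
is the finite-length scaling theorem of \cite{HAU13}, quoted as
\cite[Lemma~1]{HU13}, and it is the hard part. Theorems of this kind
are proved in two phases \cite{HAU13,GX15,MHU16}. A {\em rough} phase
shows that few indices are mediocre, and a {\em fine} phase, in the
manner of \cite{ArT09}, drives the good ones to very small error
probability.

We show that the rough phase is enough. An RS code pays one check
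symbol for an erasure and two for an error. We let the decoder choose
between these two risks symbol by symbol, and we bound what it pays on
average. The fine phase and the good sets are no longer needed. What
remains of the rough phase is Lemma~\ref{lem:step}, which can be
checked by hand.

Let us say what is borrowed. The staircase and its RS code over
$\GF(N)$ are those of \cite{HU13}, with the boundary frozen. Staggering
of this kind is also familiar from Foschini's diagonal layering
\cite{Fos96}. It is remarked in \cite{HU13} that correcting errors
would lower the error probability; our point is that it makes the
scaling theorem unnecessary. Erasing doubtful symbols goes back to
Forney \cite{For66}. For a single known channel, outer RS codes were
combined with polar transforms in \cite{BJE10}, and with the use of
soft information in \cite{MELK13,MCT17}; see \cite{Zha26} for a recent
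general account of how concatenation turns bit reliability into block
reliability. In source coding, a threshold on the posterior replaces
the frozen set in \cite{RZ25}. Measuring rough polarization by a
potential function is the method of \cite{HAU13,GX15,MHU16}, and a
related elementary argument is given in \cite{Dum17}.

We need two standard facts. The first is a description of BMS
channels \cite[Chapter~4]{RiU08}. From each channel output the receiver
forms a hard decision, breaking ties by a fair coin, together with the
posterior probability $S$ that this decision is wrong. If $x$ is sent,
the hard decision is $x+E$, where the law of the pair $(E,S)$ does not
depend on $x$ and $\Pr\{E=1\mid S\}=S$. The capacity is $1-H(E\mid S)$.
The second fact concerns the algorithms for RS codes.

\begin{fact}[RS Codes -- \cite{Gao03,GG13}]\label{fact:RS}
Let $N=2^n$ and $1\le K\le N$. Consider the code obtained by evaluating
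the polynomials of degree less than $K$ at all points of $\GF(N)$. It
can be encoded in $O(Nn\log n)$ field operations. A codeword hit by $s$
erasures and $t$ errors, where $s+2t\le N-K$, can be recovered in
$O(Nn^2\log n)$ field operations. A field operation costs
$n(\log n)^{O(1)}$ binary operations.
\end{fact}

{\em Discussion:} Encoding is a Fourier transform of length $N-1$,
hence one polynomial product \cite{Blu70}. For decoding, apply Gao's
algorithm to the unerased positions, with the fast arithmetic of
\cite[Chapters~8--11]{GG13}.

\section{A Single Polar Block}\label{sec:block}
Let $T_0$ be the identity. For $n\ge1$ and a vector $e$ of length
$N=2^n$, let $f'$ and $f''$ be the images of its two halves under
$T_{n-1}$, and set
\begin{align*}
(T_ne)_{2i-1}=f'_i+f''_i,\qquad (T_ne)_{2i}=f''_i.
\end{align*}
This is the polar transform. It is linear and invertible, and both
$T_n$ and $T_n^{-1}$ take $O(Nn)$ additions.

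As in \cite{Ari10}, we apply it to the noise. Fix a channel in
$\BMS(C)$, let $(E_i,S_i)$, $1\le i\le N$, be independent copies of
$(E,S)$, and put $F=T_n(E_1,\dots,E_N)$. Define
\begin{align*}
p_i&=\Pr\{F_i=1\mid S_1,\dots,S_N,F_1,\dots,F_{i-1}\},\\
z_i&=2\sqrt{p_i(1-p_i)},\qquad Z_i=\E[z_i].
\end{align*}
The numbers $Z_i$ are the Bhattacharyya constants of the block.

Mark the corresponding quantities of the two halves by one and two
primes. Knowing $F_1,\dots,F_{2i-2}$ is the same as knowing the first
$i-1$ entries of both $F'$ and $F''$. Given these and
$S_1,\dots,S_N$, the bits $F'_i$ and $F''_i$ are independent, with
parameters $p'_i$ and $p''_i$. Writing $\pi_\sigma$ for the
conditional probability that their sum $F_{2i-1}$ equals $\sigma$, we
get
\begin{align}
p_{2i-1}&=\pi_1=p'_i(1-p''_i)+(1-p'_i)p''_i,\label{eq:minus}\\
p_{2i}&=\begin{cases}
p'_ip''_i/\pi_0,& F_{2i-1}=0,\\
(1-p'_i)p''_i/\pi_1,& F_{2i-1}=1.
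\end{cases}\label{eq:plus}
\end{align}
This recursion is the {\em successive decoder}. If it is handed each
$F_i$ after it has produced $p_i$, it produces all of $p_1,\dots,p_N$
in $O(Nn)$ real operations.

The following relations are well known \cite{Ari09,RiU08}. We include
their proof.

\begin{lemma}[Bhattacharyya Constants]\label{lem:basic}
We have $\sum_{i=1}^NZ_i^2\le N(1-C)$. Further, if
$z=Z'_i=Z''_i$, then
\begin{align*}
Z_{2i}=z^2,\qquad z\sqrt{2-z^2}\le Z_{2i-1}\le 2z-z^2.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $h_2$ be the binary entropy function. The expansion of
$1-h_2(\frac{1-x}2)$ in $x^2,x^4,\dots$ has positive coefficients
which sum to one. Hence it is at most $x^2$, i.e.,
$h_2(p)\ge4p(1-p)$. So $Z_i^2\le\E[z_i^2]\le\E[h_2(p_i)]$. By the chain
rule and since $T_n$ is a bijection, the last terms add up to
$NH(E\mid S)\le N(1-C)$.

Now let $a=z'_i$ and $b=z''_i$. They are independent and have mean $z$.
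By \eqref{eq:plus}, $z_{2i}=ab/(2\pi_\sigma)$ when $F_{2i-1}=\sigma$.
Averaging over $\sigma$ gives $ab$ (if some $\pi_\sigma$ vanishes, so
does $ab$). Thus $Z_{2i}=z^2$.

By \eqref{eq:minus}, $1-2p_{2i-1}=(1-2p'_i)(1-2p''_i)$, so that
\begin{align*}
z_{2i-1}=\sqrt{a^2+b^2-a^2b^2}.
\end{align*}
This is convex in each of $a$ and $b$, and Jensen's inequality, used
twice, gives the lower bound. It is also at most $a+b-ab$, since the
squares differ by $2ab(1-a)(1-b)$. This gives the upper bound.
\end{IEEEproof}

\section{Capacity Gap}\label{sec:gap}
We will see that index $i$ uses up at most $\min\{1,nZ_i\}$ check
symbols on average. Let us show that the mean of these numbers is not
much larger than $1-C$. Put $\psi(z)=z(1-z^2)$.

\begin{lemma}[One Polarization Step]\label{lem:step}
If $0\le z\le1$ and $z\sqrt{2-z^2}\le w\le2z-z^2$, then
\begin{align*}
\psi(z^2)^{2/3}+\psi(w)^{2/3}\le1.8\,\psi(z)^{2/3}.
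\end{align*}
\end{lemma}
\begin{IEEEproof}
For $z\in\{0,1\}$ both sides vanish. Otherwise let
$u=\psi(z^2)/\psi(z)=z(1+z^2)$ and $v=\psi(w)/\psi(z)$. By H\"older's
inequality, if $u^2\le a_1a_2a_3$ and $v^2\le b_1b_2b_3$ with
nonnegative factors, then
\begin{align*}
(u^{2/3}+v^{2/3})^3\le(a_1+b_1)(a_2+b_2)(a_3+b_3).
\end{align*}
We choose the factors so that the right side is below $1.8^3=5.832$.

{\em Case $z\ge\frac37$.} Let $x=z^2$. Here
$x(2-x)\ge\frac{801}{2401}>\frac13$, and $\psi$ decreases on
$[1/\sqrt3,1]$. So $\psi(w)\le\psi(z\sqrt{2-z^2})$, and
\begin{align*}
u^2&=x\cdot(1+x)\cdot(1+x),\\
v^2&\le(2-x)(1-x)^2=\tfrac23(1-x)\cdot\tfrac34(2-x)\cdot2(1-x).
\end{align*}
The product of the three sums is
\begin{align*}
\tfrac1{12}(2+x)(10+x)(3-x)\le\tfrac1{12}\cdot11\cdot\tfrac{25}4<5.73.
\end{align*}

{\em Case $z\le\frac37$.} Let $y=1-z$. The lower bound on $w$ says that
$1-w^2\le(1-z^2)^2$, so $v^2\le w^2(1-w^2)/z^2$. The numerator
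increases with $w$ up to $1/\sqrt2$, and
$w\le2z-z^2\le\frac{33}{49}<1/\sqrt2$. Substituting
$2z-z^2=z(1+y)=1-y^2$ for $w$ gives
\begin{align*}
v^2/y^2&\le(1+y)^2(2-y^2)\le\tfrac73(\tfrac34+y^2)(2-y^2)\\
&\le\tfrac73(\tfrac{11}8)^2<4.42,
\end{align*}
where we used the Cauchy-Schwarz inequality and then the inequality of
the means. Also $u^2/z^2\le(\frac{58}{49})^2<1.41$. With the factors
$(z,z,1.41)$ and $(y,y,4.42)$, the product of the three sums is $5.83$.
\end{IEEEproof}

\begin{lemma}[Average Cost of an Index]\label{lem:gap}
For every channel in $\BMS(C)$ and every $n\ge1$,
\begin{align*}
\frac1N\sum_{i=1}^N\min\{1,nZ_i\}\le1-C+n\,0.9^n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
The sum $\sum_i\psi(Z_i)^{2/3}$ is at most $1$ for a block of length
one. By Lemmas~\ref{lem:basic} and~\ref{lem:step} it grows by a factor
of at most $1.8$ when the length is doubled. Since
$\psi\le\psi^{2/3}$, we get $\sum_i\psi(Z_i)\le N\,0.9^n$. With
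$m_i=\min\{1,nZ_i\}$,
\begin{align*}
m_i=m_iZ_i^2+m_i(1-Z_i^2)\le Z_i^2+n\psi(Z_i).
\end{align*}
Sum over $i$ and use the first part of Lemma~\ref{lem:basic}.
\end{IEEEproof}

\section{The Scheme}\label{sec:scheme}
Besides $N=2^n$, the scheme has two integer parameters, $k$ and $K$.
Fix a basis of $\GF(N)$ over $\GF(2)$, so that a symbol consists of $n$
bits. A row of $N$ symbols then consists of $n$ binary blocks, and
$T_n$ acts on the row by acting on each of these blocks.

Take an array $U$ of symbols with $kN$ rows and $N$ columns. Its $d$-th
{\em diagonal} consists of the positions $(j,i)$ with $j+i-1=d$, where
$j$ is the row. The diagonals with $N\le d\le kN$ are {\em full}: they
meet every column once, and they do so in $N$ different rows. See
Figure~\ref{fig:array}.

\begin{figure}[ht!]
\[
\begin{array}{|cccc|}\hline
0&0&0&a_4\\ 0&0&a_3&b_4\\ 0&a_2&b_3&c_4\\ a_1&b_2&c_3&d_4\\
b_1&c_2&d_3&e_4\\ c_1&d_2&e_3&0\\ d_1&e_2&0&0\\ e_1&0&0&0\\\hline
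\end{array}
\]
\caption{The array $U$ for $N=4$ and $k=2$. Each of $a,\dots,e$ is an
RS codeword. The diagonals are the columns of the staircase of
\cite{HU13}.}\label{fig:array}
\end{figure}

{\em Encoding:} Write an RS codeword of dimension $K$ on each full
diagonal, and write zeros everywhere else. Apply $T_n^{-1}$ to each row
and send the resulting bits.

{\em Decoding:} Apply $T_n$ to each row of the array of hard decisions.
The result is $V=U+F$, where each row of $F$ consists of $n$
independent copies of the vector studied in Section~\ref{sec:block}. So
to learn an entry of $U$ is to learn the same entry of $F$.

Go through the diagonals in the order $d=1,2,\dots$. When we reach
position $(j,i)$, everything to its left has been decided, since it
lies on earlier diagonals. The $n$ successive decoders of row $j$
therefore supply probabilities $p^{(1)},\dots,p^{(n)}$ for the $n$ bits
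of $F_{j,i}$. Define the {\em doubt}
\begin{align*}
\eta_{j,i}=\sum_{b=1}^n\min\{p^{(b)},1-p^{(b)}\}.
\end{align*}
On a diagonal which is not full we know that $U$ is zero. On a full
diagonal, erase the positions with $\eta_{j,i}\ge\frac12$. At the other
positions, guess each bit of $F_{j,i}$ to be its more likely value and
subtract the guess from $V_{j,i}$. Then run the RS decoder to obtain
the diagonal of $U$. In either case, hand the diagonal of $V-U$ to the
successive decoders and move on. If any step cannot be carried out,
declare a failure.

Let us collect what this scheme achieves.

\begin{theorem}[Universal Polar Codes]\label{thm:main}
Let $0<C<1$ and $0<\epsilon<1$. Choose the parameters as follows.
\begin{itemize}
\item $N=2^n$, for any $n\ge1$ with $n\,0.9^n\le C\epsilon/4$.
\item $k=\lceil2/\epsilon\rceil$ and $K=\lceil C(1-\epsilon/2)N\rceil$.
\end{itemize}
Then the scheme is a binary linear code with these properties.
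\begin{itemize}
\item Its blocklength is $kN^2n$ and its rate is at least
$C(1-\epsilon)$.
\item For every channel in $\BMS(C)$ and every codeword, the block
error probability is at most $\exp(-N^{2/3})$.
\item Per bit, encoding takes $n(\log n)^{O(1)}$ binary operations.
Decoding takes $O(n)$ real and $n^2(\log n)^{O(1)}$ binary operations.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
We take the three items in turn.
\begin{itemize}
\item {[Blocklength and rate.]} The array has $kN^2$ symbols of $n$ bits
each. More than $(k-1)N$ diagonals are full, so the rate is at least
$(1-\frac1k)\frac KN\ge C(1-\frac\epsilon2)^2\ge C(1-\epsilon)$.

\item {[Error probability.]} Suppose that all successive decoders are
handed the true values of $F$. Let $D_{j,i}$ be $1$ if
$\eta_{j,i}\ge\frac12$, let it be $2$ if $\eta_{j,i}<\frac12$ and the
guess of $F_{j,i}$ is wrong, and let it be $0$ otherwise. This variable
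is a function of the noise pairs $(E,S)$ in row $j$ alone. In
particular, it does not depend on the codeword.

If the $D_{j,i}$ add up to at most $N-K$ along every full diagonal,
then the actual decoder succeeds. This follows by induction on $d$. If
all earlier diagonals are correct, then the successive decoders have
indeed been handed the true values. So on a full diagonal the sum
equals $s+2t$, and Fact~\ref{fact:RS} applies.

Condition on all the $S$ in row $j$ and on the entries of $F$ to the
left of $(j,i)$. This determines $\eta_{j,i}$, and by the union bound
the guess is wrong with probability at most $\eta_{j,i}$. Hence the
conditional mean of $D_{j,i}$ is at most $\min\{1,2\eta_{j,i}\}$. Since
$\min\{p,1-p\}\le\sqrt{p(1-p)}$, it follows that
\begin{align*}
\E[D_{j,i}]\le\min\{1,nZ_i\}.
\end{align*}

Let $\delta=C\epsilon/4$ and fix a full diagonal. It meets each column
once, so by Lemma~\ref{lem:gap} its sum has mean at most
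$N(1-C+\delta)$. If the sum exceeds $N-K$, then it is at least
$N-K+1>N(1-C+2\delta)$. The $N$ terms lie in $[0,2]$, and they are
independent because they come from different rows. By Hoeffding's
inequality \cite{Hoe63}, such a deviation has probability at most
$\exp(-\delta^2N/2)$. The block error probability is therefore at most
\begin{align*}
kN\exp(-\delta^2N/2).
\end{align*}
Finally, $n\,0.9^n\le\delta<\frac14$ implies that $n\ge3$, that
$k\le1/\delta\le N$, and that $\delta^2N\ge n^2\,1.62^n\ge n^2N^{2/3}$.
So the bound is at most $N^2\exp(-n^2N^{2/3}/2)\le\exp(-N^{2/3})$.

\item {[Complexity.]} Per bit, the maps $T_n^{\pm1}$ cost $O(n)$ binary
operations, and the successive decoders and the doubts cost $O(n)$ real
operations. Each RS codeword accounts for $Nn$ bits, so the remaining
costs are those of Fact~\ref{fact:RS} divided by $Nn$.
\end{itemize}
\end{IEEEproof}

{\em Discussion:} Let us check that this contains \cite[Lemma~2]{HU13}.
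Since $0.9^7<\frac12$, we have $n\,0.9^n=O(2^{-n/7})$. Also,
$\exp(-N^{2/3})\le Pn/N$ once $N$ exceeds a constant which depends on
$P$. So there is a constant $c(C,P)$ such that every
\begin{align*}
n\ge7\log_2\tfrac1\epsilon+c(C,P)
\end{align*}
is admissible and gives an error probability of at most $Pn/N$. This is
\eqref{eq:HU} with the second term replaced by a constant. The rate and
the expression for the blocklength are the same as in \cite{HU13}, and
the operation counts are no larger in order. For fixed $C$ and $P$, the
smallest admissible $n$ gives a blocklength of $O(\epsilon^{-14.2})$,
compared to $\epsilon^{-15-o(1)}$ there.

Note also that the channel enters the decoder only through the hard
decisions and the numbers $S$. Nothing has to be recomputed when the
channel changes.

\section{Discussion and Open Questions}
We have chosen constants that are easy to verify, and they are far from
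practical: the condition of Theorem~\ref{thm:main} forces $n>50$. They
all come from Lemma~\ref{lem:gap}. Potential functions found by
computer contract faster than ours \cite{MHU16}, and a better bound on
$\sum_i\psi(Z_i)$ can be inserted there without touching the scheme.

Any family of BMS channels lies in $\BMS(C)$ when $C$ is its compound
capacity. So Theorem~\ref{thm:main} also gives the coding theorem for
which the second scheme of \cite{HU13} was designed. That scheme has the
further feature that it uses polarization steps only, at a much larger
blocklength. Our argument does not reproduce this feature, since it
relies on the RS code. It would be interesting to have an equally short
proof for an explicit code of polynomial length which is built from
such steps alone.

Finally, the factor $N^2$ in the blocklength arises because a diagonal
visits every index. Hassani and Urbanke asked whether far fewer indices
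would do. Our proof needs a set of indices on which the mean of
$\min\{1,nZ_i\}$ is at most about $1-C$, for every cyclic shift of the
set and every channel in $\BMS(C)$. Can a small set of this kind be
written down explicitly?

\end{document}
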